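\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\BR}{\mathrm{BR}}

\begin{document}

\title{Maximal Asymmetric di-Higgs Production in the Complex Higgs Singlet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the largest rate for $pp\to h_2\to h_1h_3$ that absolute vacuum stability and tree level unitarity permit in the Standard Model with a general complex singlet. Upper bounds valid for all potentials are compared with explicit potentials that are manifestly stable. For an unmixed $h_3$ with $m_2=400$ GeV, $m_3=130$ GeV and $\cos\theta_1=0.94$, the largest $h_1h_2h_3$ coupling is $(3.514\pm0.001)v$. The original benchmark at this point, with coupling $11.1v$, is unstable, as are the nine Snowmass benchmarks for this channel. For a heavy resonance with $\Gamma_2\le0.1m_2$ and an unmixed $h_3$ above $617$ GeV, the largest rate is between $113$ and $120$ times $(v/m_2)^4$, in units of the production rate of a Standard Model Higgs boson of mass $m_2$. When $h_3$ mixes with the doublet, the largest rate is asymptotically $2\pi(3+\sqrt5)(\Gamma_2/m_2)V_{11}^2V_{31}^2(v/m_2)^2$. This exceeds the maximum of the previously studied unmixed regime by two powers of $m_2$.
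\end{abstract}

\maketitle

\section{Introduction}

The scalar potential remains the least tested part of the Standard Model (SM), and the production of pairs of scalars gives the most direct access to it. A new resonance can raise the pair production rate far above its SM value. A single real gauge singlet is enough for this. Its vacuum structure is known analytically~\cite{EKR,CDL}, and its largest di-Higgs rates have been mapped out~\cite{LS,LSSS}.

With a complex singlet, or equivalently two real singlets, the resonance $h_2$ can decay to the $125$ GeV boson $h_1$ and a second new scalar $h_3$. This decay has been studied in models with additional symmetries~\cite{Costa,RSW}, and both LHC experiments search for it~\cite{ATLAS,CMS}. Dawson and Sullivan~\cite{DS} scanned the most general potential and found $h_1h_3$ rates well above the SM di-Higgs rate. Benchmarks intended to maximize the rate were proposed for Snowmass~\cite{Snow}.

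The most complete study is that of Lane, Lewis and Sullivan~\cite{LLS}. They took $h_3$ to be almost unmixed and maximized the rates numerically for $m_2$ up to $12$ TeV. They also derived analytic upper bounds from necessary conditions for stability, and concluded that $\BR(h_2\to h_1h_3)\to0$ at large $m_2$. In all three studies of the general potential, the absence of a deeper vacuum was checked numerically.

Here we bound the maximum analytically from both sides. The model is described in Sec.~\ref{sec:model}. In Sec.~\ref{sec:lims} we derive upper limits on the $h_1h_2h_3$ coupling by evaluating the potential along three singlet directions. In Sec.~\ref{sec:res} we construct potentials that reach or approach these limits, both at LHC masses, Eq.~(\ref{eq:main1}), and for a heavy resonance, Eqs.~(\ref{eq:main2}) and (\ref{eq:rate0}). We also show that the $h_1h_3$ benchmark points listed in Refs.~\cite{DS,Snow} have a deeper vacuum. Finally, we allow $h_3$ to mix and obtain the exact asymptotic maximum, Eq.~(\ref{eq:main3}), at which the branching ratio does not vanish.

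\section{Model}
\label{sec:model}

The scalar fields are the doublet $\Phi$ and a singlet $S_c=(S+iA)/\sqrt2$, shifted so that $\langle S_c\rangle=0$. We work at tree level, in units where $v=246\ \mathrm{GeV}=1$. Define
\begin{equation}
X=\Phi^\dagger\Phi-\tfrac12\ \ge-\tfrac12,\qquad \sigma=(S,A),\qquad y=(X,\sigma).
\end{equation}
Up to a constant, every renormalizable potential that is stationary at the electroweak vacuum has the form
\begin{equation}
{\cal V}=\tfrac12M(y)+\tfrac12X\,a(\sigma)+C(\sigma)+Q(\sigma).
\label{eq:V}
\end{equation}
Here $M$ and $a$ are quadratic forms, $C$ is a cubic form and $Q$ is a quartic form. With $Z=S+iA$, the relation to the parameters of Refs.~\cite{DS,Snow,LLS} is
\begin{align}
a&=a_{SS}S^2+2a_{SA}SA+a_{AA}A^2=\tfrac12\left[\delta_2|Z|^2+\mathrm{Re}(\delta_3Z^2)\right],\nonumber\\
C&=\tfrac1{6\sqrt2}\,\mathrm{Re}\left(e_1Z^3+e_2Z|Z|^2\right),\nonumber\\
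Q&=\sum_{j+k=4}Q_{jk}S^jA^k=\tfrac1{16}\left[d_2|Z|^4+\mathrm{Re}\left(d_1Z^4+d_3Z^2|Z|^2\right)\right].
\label{eq:dict}
\end{align}

In unitary gauge $X=h+h^2/2$, so $M$ is the mass matrix of $(h,S,A)$. Let $V_i=(u_i,\sigma_i)$ be the rows of the orthogonal mixing matrix. The doublet components are $u_i=V_{i1}$, with $(u_1,u_2,u_3)=(\cos\theta_1,\sin\theta_1\cos\theta_2,\sin\theta_1\sin\theta_2)$. Then
\begin{equation}
M(y)=\sum_im_i^2y_i^2,\qquad y_i=V_i\cdot y,\qquad 2\lambda=\sum_iu_i^2m_i^2,
\end{equation}
where $\lambda$ is the coefficient of $(\Phi^\dagger\Phi)^2$. We take $m_1=125$ GeV and $m_2>m_1+m_3$. Once the masses and mixings are fixed, the free parameters are the twelve coefficients of $a$, $C$ and $Q$.

The trilinear couplings $\lambda_{ijk}=\partial^3{\cal V}/\partial h_i\partial h_j\partial h_k$ are
\begin{align}
\lambda_{ijk}={}&u_iu_ju_k(m_i^2+m_j^2+m_k^2)+6C(\sigma_i,\sigma_j,\sigma_k)\nonumber\\
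&+u_ia(\sigma_j,\sigma_k)+u_ja(\sigma_i,\sigma_k)+u_ka(\sigma_i,\sigma_j),
\label{eq:tri}
\end{align}
where a form with several arguments denotes the associated symmetric multilinear form. For $i,j\in\{1,3\}$ the partial widths are
\begin{equation}
\Gamma(h_2\to h_ih_j)=\frac{\lambda_{2ij}^2}{16\pi m_2(1+\delta_{ij})}
\sqrt{\Big[1-\frac{(m_i+m_j)^2}{m_2^2}\Big]\Big[1-\frac{(m_i-m_j)^2}{m_2^2}\Big]}.
\label{eq:width}
\end{equation}
As in Ref.~\cite{LLS}, the total width $\Gamma_2$ is the sum of these and $u_2^2\Gamma_{SM}(m_2)$. We normalize the narrow width rate to the production rate of a SM Higgs boson of mass $m_2$,
\begin{equation}
R=\frac{\sigma(pp\to h_2\to h_1h_3)}{\sigma_{SM}(m_2)}=u_2^2\,\BR(h_2\to h_1h_3).
\end{equation}
This ratio is independent of the collider energy.

Except in the last part of Sec.~\ref{sec:res}, we take $h_3$ to be unmixed, $\theta_2=0$, and $0<\theta_1<\pi/4$. With $c=\cos\theta_1$ and $s=\sin\theta_1$,
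\begin{equation}
y_1=cX-sS,\qquad y_2=sX+cS,\qquad y_3=A.
\end{equation}
For this case we use the abbreviations
\begin{equation}
\bar c=\cos2\theta_1,\quad \bar s=\sin2\theta_1,\quad b=\bar s\,m_3,\quad
2\lambda=c^2m_1^2+s^2m_2^2,\quad \Delta=c^2m_1^2-s^2m_2^2 .
\end{equation}

\section{Limits from Unitarity and Vacuum Stability}
\label{sec:lims}

The condition $|a_0|\le\frac12$ on the high energy $2\to2$ partial waves~\cite{LQT} limits the eigenvalues of the scalar amplitude matrix to $\Lambda=8\pi$ in magnitude. Under the $O(4)$ symmetry of the doublet, this matrix splits into the eigenvalue $2\lambda$, copies of the $2\times2$ matrix $a$, and the block
\begin{equation}
{\cal M}=\begin{pmatrix}
6\lambda&a_{SS}&a_{AA}&\sqrt2a_{SA}\\
a_{SS}&12Q_{40}&2Q_{22}&3\sqrt2Q_{31}\\
a_{AA}&2Q_{22}&12Q_{04}&3\sqrt2Q_{13}\\
\sqrt2a_{SA}&3\sqrt2Q_{31}&3\sqrt2Q_{13}&4Q_{22}
\end{pmatrix}.
\end{equation}
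The basis states are the $O(4)$ invariant pair of doublet fields, $SS/\sqrt2$, $AA/\sqrt2$ and $SA$. The length of the first row is at least as large as $2\lambda$ and $\|a\|$, so unitarity is equivalent to $\|{\cal M}\|\le\Lambda$. We define
\begin{equation}
L=\Lambda-6\lambda,\qquad E=3L+4\lambda,\qquad \omega=\sqrt{\Lambda/6}\simeq2.047,
\end{equation}
and assume $L>0$, which implies $E>2\Lambda/3$.

A potential is called \emph{allowed} if $\|{\cal M}\|\le\Lambda$ and ${\cal V}\ge0$ for all $\sigma$ and all $X\ge-\frac12$. We denote by $\lmax$ the largest allowed $|\lambda_{123}|$ at fixed masses and $\theta_1$. The reflection $A\to-A$ reverses $\lambda_{123}$, so it is enough to bound this coupling from above.

Strict inequalities would give the same suprema. Multiplying $(a,C,Q)$ by $1-\epsilon$ has the effect
\begin{equation}
{\cal V}\to(1-\epsilon){\cal V}+\tfrac\epsilon2M(y),\qquad
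{\cal M}\to(1-\epsilon){\cal M}+\epsilon\,\mathrm{diag}(6\lambda,0,0,0).
\label{eq:strict}
\end{equation}
This turns any allowed potential into one with a unique global minimum and $\|{\cal M}\|<\Lambda$.

We need two consequences of unitarity. For a singlet vector $n$, restrict $\Lambda-{\cal M}\ge0$ to the span of $(1,0,0,0)$ and $(0,n_S^2,n_A^2,\sqrt2n_Sn_A)$. The determinant condition is
\begin{equation}
12Q(n)+\frac{a(n)^2}{L}\le\Lambda|n|^4 .
\label{eq:u1}
\end{equation}
Next, let $\hat S,\hat A$ be the singlet unit vectors and put $n_\pm=\hat S\pm t\hat A$ with $t>0$. For $t^2<r\le3t^2$,
\begin{align}
6\,[Q(n_+)+Q(n_-)]+12(r^2-t^4)Q_{04}
&=\left[12Q_{40}+4rQ_{22}+12r^2Q_{04}\right]+(3t^2-r)\,4Q_{22}\nonumber\\
&\le\Lambda N,\qquad N\equiv1+r^2+3t^2-r .
\label{eq:u2}
\end{align}
The bracket on the right of the first line is ${\cal M}$ evaluated on the vector $(0,1,r,0)$, and $4Q_{22}$ is a diagonal entry.

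Limiting a cubic coupling by examining one direction in field space is an old idea~\cite{FJR}, which was applied to this model in Ref.~\cite{LLS}. We combine three directions so that all cubic couplings other than $\lambda_{123}$ cancel. Equation~(\ref{eq:tri}) gives $\lambda_{123}=\bar c\,a_{SA}-3\bar s\,C(\hat S,\hat S,\hat A)$, and therefore, for every $t>0$,
\begin{equation}
\lambda_{123}=\frac{F(n_+)-F(n_-)}{4t}+\bar s\,t^2C(\hat A),\qquad
F(n)\equiv\bar c\,a(n)-2\bar s\,C(n).
\label{eq:three}
\end{equation}

On a line $y=(0,zn)$ we have ${\cal V}=z^2[\frac12M(0,n)+zC(n)+z^2Q(n)]$. Stability thus requires
\begin{equation}
C(n)^2\le2Q(n)M(0,n),\qquad\text{and in particular}\quad|C(\hat A)|\le m_3\sqrt{2Q_{04}}\le\omega m_3 .
\label{eq:s0}
\end{equation}
On the lines $y=z(\bar c,-\bar s\,n_\pm)$ we have $(y_1,y_2,y_3)=z(c,-s,\mp\bar st)$, and so
\begin{equation}
{\cal V}=\frac{z^2}2\left[W^2+z\bar s^2F(n_\pm)+2z^2\bar s^4Q(n_\pm)\right],\qquad W^2=2\lambda+b^2t^2 .
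\label{eq:line}
\end{equation}
The physical range is $z\ge-1/(2\bar c)$. Taking $z=\pm\tau/\bar s^2$ gives
\begin{equation}
|F(n_\pm)|\le\frac{W^2}\tau+2\tau Q(n_\pm)\qquad\text{for}\quad0<\tau\le\tau_0\equiv\frac{\bar s^2}{2\bar c}.
\label{eq:s1}
\end{equation}

Our first upper limit follows by inserting Eqs.~(\ref{eq:s0}) and (\ref{eq:s1}) into Eq.~(\ref{eq:three}). The inequality of arithmetic and geometric means gives
\[
bt^2\sqrt{2Q_{04}}\le\frac{\tau(r^2-t^4)}{t}Q_{04}+\frac{b^2t^5}{2\tau(r^2-t^4)} .
\]
The quartic couplings then appear exactly in the combination of Eq.~(\ref{eq:u2}). Hence
\begin{equation}
\lmax\le\frac{tP}{2\tau}+\frac{\tau\omega^2N}{2t},\qquad
P\equiv\frac{2\lambda}{t^2}+\frac{b^2r^2}{r^2-t^4},
\label{eq:boundA}
\end{equation}
for all $t^2<r\le3t^2$ and $0<\tau\le\tau_0$.

For small mixing $\tau_0$ is small, and it is better to treat $n_+$ and $n_-$ separately. Put
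\[
x=\omega(1+t^2),\qquad \mu=M(0,n_\pm)=s^2m_1^2+c^2m_2^2+t^2m_3^2 ,
\]
so that Eq.~(\ref{eq:u1}) reads $2Q(n_\pm)+a(n_\pm)^2/(6L)\le x^2$.

For $n_-$, we use the half line $y=z(\bar c-\nu,-\bar s\,n_-)$ with $z>0$ and $\nu=2\Delta/E$. It lies in $X>0$, since $\Delta\le\bar c\,m_1^2$ and $2m_1^2<E$. Equation~(\ref{eq:line}) holds with $F$ replaced by $F-\nu a$ and $W^2$ replaced by $W_\nu^2=W^2-2\nu\Delta+2\lambda\nu^2$. Positivity and the Cauchy--Schwarz inequality give
\begin{equation}
-F(n_-)\le|\nu\,a(n_-)|+2W_\nu\sqrt{2Q(n_-)}\le x\sqrt{6L\nu^2+4W_\nu^2}=2x\sqrt{W^2-2\Delta^2/E}.
\label{eq:Fminus}
\end{equation}

For $n_+$, we have $F(n_+)\le\min(U_1,U_2,U_3)$, where
\begin{equation}
U_1=\frac{W^2}{\tau_0}+\tau_0x^2,\quad
U_2=x\sqrt{6\bar c^2L+4\bar s^2\mu},\quad
U_3=2\bar c\,(\mu+x\sqrt{2\lambda})+2\bar s\,x\sqrt\mu .
\end{equation}
The bound $U_1$ is Eq.~(\ref{eq:s1}) at $\tau=\tau_0$. The bound $U_2$ follows from Eq.~(\ref{eq:s0}) and the Cauchy--Schwarz inequality. For $U_3$, the average of ${\cal V}$ over the points $(-\frac12,\pm zn_+)$ is $\frac14\lambda+\frac14[2\mu-a(n_+)]z^2+Q(n_+)z^4$. Its positivity requires $a(n_+)\le2\mu+4\sqrt{\lambda Q(n_+)}$, which we combine with Eq.~(\ref{eq:s0}).

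Our second upper limit, valid for every $t>0$, is therefore
\begin{equation}
\lmax\le\frac{\min(U_1,U_2,U_3)+2x\sqrt{W^2-2\Delta^2/E}}{4t}+\omega bt^2 .
\label{eq:boundB}
\end{equation}
For example, letting $\theta_1\to0$, choosing $U_3$ and minimizing over $t$ gives
$\lmax\le\sqrt{(m_2^2+m_0^2)(m_3^2+m_0^2)}/v$, with $m_0=\sqrt{2\omega m_1v}\simeq355$ GeV.

\section{Results}
\label{sec:res}

We now construct allowed potentials. Each is written as a sum of non-negative terms, a standard way of certifying a global minimum~\cite{PS}, so no search for other vacua is needed.

We begin with finite masses. For $\frac58\le r\le1$, define
\begin{equation}
\beta=\sqrt{1-\frac r2},\qquad\beta'=\sqrt{1-\frac1{2r}},\qquad
\zeta=\sqrt{3+2\beta\beta'},\qquad t^2=\frac{r^2\beta'}\beta .
\end{equation}
Note that $\beta\beta'\le\frac12$. Consider the potential
\begin{equation}
{\cal V}=\tfrac12m_1^2(y_1+c\,\xi SA)^2+\tfrac12m_2^2(y_2-s\,\xi SA)^2
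+\tfrac12\left[m_3A-\omega(\beta S^2-\beta'A^2)\right]^2,
\label{eq:pot1}
\end{equation}
where $\xi=\omega\zeta/\sqrt{2\lambda(1+\delta)}$ and $\delta=\Delta^2/(2\lambda L)$. It has the form of Eq.~(\ref{eq:V}), with the required masses and mixing. Its couplings are
\begin{equation}
\lambda_{123}=\omega\Big(\frac{\zeta\sqrt{2\lambda}}{\sqrt{1+\delta}}+b\beta\Big),\qquad
\lambda_{211}=sc^2(m_2^2+2m_1^2),\qquad\lambda_{233}=0 .
\label{eq:coup1}
\end{equation}

To check unitarity, note that ${\cal M}$ splits into the blocks
\[
\begin{pmatrix}6\lambda&\sqrt2\,\xi\Delta\\ \sqrt2\,\xi\Delta&4Q_{22}\end{pmatrix},\qquad
\begin{pmatrix}\Lambda\beta^2&2Q_{22}\\2Q_{22}&\Lambda\beta'^2\end{pmatrix},\qquad
Q_{22}=\lambda\xi^2-\omega^2\beta\beta' .
\]
The choice of $\xi$ gives $4Q_{22}=\Lambda-2\xi^2\Delta^2/L$, so the largest eigenvalue of the first block is $\Lambda$. Since $-\Lambda/12\le Q_{22}\le\Lambda/4$ and $(1-\beta^2)(1-\beta'^2)=\frac14$, the largest eigenvalue of the second block is at most $\Lambda$. Moreover, $\delta\le2\lambda/L$ implies
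\[
\frac{2\xi^2\Delta^2}{L}=2\omega^2\zeta^2\frac\delta{1+\delta}\le\frac{4\Lambda}3\,\frac{2\lambda}{L+2\lambda}\le8\lambda .
\]
Both blocks thus have positive trace, and no eigenvalue lies below $-\Lambda$. The potential is allowed.

We choose $r$ so that this potential matches the limit of Eq.~(\ref{eq:boundA}), by imposing
\begin{equation}
\frac{\beta-t^2\beta'}{\zeta t^2}=\frac b{\sqrt{2\lambda}} .
\label{eq:r}
\end{equation}
The left side exceeds $1.8$ at $r=\frac58$ and vanishes at $r=1$. The right side is at most $2m_3/(m_1+m_2)$, because $2\lambda\ge s^2c^2(m_1+m_2)^2$. A solution with $\frac58\le r<1$ therefore exists whenever $m_3\le0.9\,(m_1+m_2)$, which is automatic for $m_2<2.3$ TeV. On this interval $t^2/r=r\beta'/\beta$ increases from $0.337$ to $1$, so $t^2<r\le3t^2$ as required.

Let $g=\sqrt{2\lambda}/(\zeta t^2)=b/(\beta-t^2\beta')$. The definitions give
\[
N=\beta^2+r^2\beta'^2+t^2(\zeta^2-2\beta\beta')=t^2\zeta^2+\beta(\beta-t^2\beta'),\qquad P=g^2N .
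\]
The right side of Eq.~(\ref{eq:boundA}) is then $\frac12\omega gN(\tau_*/\tau+\tau/\tau_*)$, with $\tau_*=tg/\omega$. Taking $\tau=\min(\tau_*,\tau_0)$ and using Eq.~(\ref{eq:coup1}), we obtain our first result,
\begin{equation}
\boxed{\ \frac{\lambda_0}{\sqrt{1+\delta}}\ \le\ \lmax\ \le\ \frac{\lambda_0}2\Big(\chi+\frac1\chi\Big)\ }
\label{eq:main1}
\end{equation}
where
\begin{equation}
\lambda_0=\omega\big(\zeta\sqrt{2\lambda}+b\beta\big),\qquad
\chi=\max\Big(1,\frac{\sqrt{2\lambda}}{\omega\zeta t\,\tau_0}\Big).
\end{equation}
When $\chi=1$ the two sides differ by a relative amount of at most $\delta/2$. They coincide if, in addition, $\tan\theta_1=m_1/m_2$. The point studied in Ref.~\cite{DS}, with $c=0.94$, $m_2=400$ GeV and $m_3=130$ GeV, has $\chi=1$ and $\delta=5\times10^{-4}$. There $\lmax=(3.514\pm0.001)v$.

Table~\ref{tab} evaluates the formulas at five points from the literature. The lower entries are realized by Eq.~(\ref{eq:pot1}), and all of them have $\Gamma_2<0.1m_2$. The upper limits on the branching ratio follow from those on $\lmax$ by dropping the $h_1h_1$ and $h_3h_3$ widths.

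\begin{table}
\begin{tabular}{c|cc|c|cc|cc}
\hline\hline
mixing&$m_2$&$m_3$&$r$&$\lmax/v$&earlier $|\lambda_{123}|/v$&largest BR&earlier BR\\ \hline
$c=0.94$&400&130&0.80&3.513--3.515&11.1~\cite{DS}&0.86--0.90&\\
$c=0.94$&400&250&0.71&4.01--4.06&&0.78--0.83&\\
$s=0.201$&400&130&0.83&2.74--3.25&4.1~\cite{Snow}&0.91--0.96&0.97\\
$s=0.201$&600&130&0.85&3.17--3.85&5.5~\cite{Snow}&0.74--0.85&0.92\\
$s=0.201$&800&130&0.87&3.67--4.65&7.0~\cite{Snow}&0.55--0.72&0.86\\
\hline\hline
\end{tabular}
\caption{Intervals containing the largest allowed coupling and the largest $\BR(h_2\to h_1h_3)$, with masses in GeV. The upper limits come from Eq.~(\ref{eq:main1}) in the first two rows, and from Eq.~(\ref{eq:boundB}) with $t=1$ and $U_1$ in the others. We use $\Gamma_{SM}=29.2$, $123$ and $304$ GeV for $m_2=400$, $600$ and $800$ GeV~\cite{YR}. The couplings attributed to Ref.~\cite{Snow} follow from the parameters in its Table II.\label{tab}}
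\end{table}

The earlier couplings in the table all exceed our limits, and the instabilities can be confirmed directly. The point of Ref.~\cite{DS} has $\delta_2=21.6$, $\mathrm{Re}\,\delta_3=-14.5$, $\mathrm{Re}\,d_1=1.15$, $d_2=13.3$, $\mathrm{Re}\,d_3=10.5$, $\mathrm{Im}\,e_1=-2.66v$ and $\mathrm{Im}\,e_2=3.67v$. At $\Phi=0$, $S=0$, $A=v$, Eqs.~(\ref{eq:V}) and (\ref{eq:dict}) give
\[
{\cal V}=\tfrac14\lambda+\tfrac12m_3^2-\tfrac14a_{AA}+C(\hat A)+Q_{04}\simeq-4.8\,v^4 ,
\]
which is below the electroweak vacuum. For the Snowmass points, Eq.~(\ref{eq:s0}) requires $|\mathrm{Im}(e_1-e_2)|\le6\sqrt2\,\omega m_3$, which is less than $19.1v$ for $m_3\le270$ GeV. All nine entries in Table II of Ref.~\cite{Snow} have $|\mathrm{Im}(e_1-e_2)|>31v$. These remarks do not concern the later scans of Ref.~\cite{LLS}.

The qualitative conclusion of Ref.~\cite{DS} survives. Rescaling the $13$ TeV gluon fusion rate of Ref.~\cite{Snow} to the stable potential in the third row gives about $350$ fb. This is eleven times the SM di-Higgs rate of $31$ fb quoted in Ref.~\cite{LLS}.

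We turn next to a heavy resonance, $m_2\to\infty$ at fixed $m_3$. Unitarity keeps $\kappa=sm_2$ bounded. At fixed $\kappa$ we have $2\lambda\to m_1^2+\kappa^2$ and $\Delta\to m_1^2-\kappa^2$, and we use these limiting values in $L$, $E$ and $\nu$. Equation~(\ref{eq:boundB}) with $t=1$ and $U_2$ gives, uniformly in $\kappa$,
\begin{equation}
\lmax\le\ell(\kappa)+o(1),\qquad
\ell(\kappa)=\frac12\Big[\sqrt{\Lambda\big(L+\tfrac83\kappa^2\big)}+G\Big],\qquad
G=\sqrt{\frac{4\Lambda}3\Big(\lambda-\frac{\Delta^2}E\Big)} .
\label{eq:ell}
\end{equation}

To approach this limit, suppose that $\kappa^2\le4$ and $m_3\ge\sqrt{2\pi}\,v\simeq617$ GeV. Define
\[
p=(m_1,\kappa),\quad p'=(m_1,-\kappa),\quad
\eta=\max\Big(\frac{2\kappa}3,\ \kappa-\frac{m_1^2}\kappa\Big),\quad k=\sqrt{\frac\Lambda{L+6\eta^2}} .
\]
With $S_\pm=(S\pm A)/\sqrt2$, we introduce a quadratic form $\rho$ and a pair of quadratic forms $q=(q_1,q_2)$,
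\begin{gather}
\rho(\sigma)=\rho_+S_+^2,\qquad q(\sigma)=q_+S_+^2+q_-S_-^2,\nonumber\\
\rho_+=(L+2\kappa\eta)k,\qquad q_+=(0,-\eta k),\qquad q_-=-\frac\Lambda{3G}(p'-\nu p).
\end{gather}
Put $\widetilde M(y)=M(y)-\frac12\rho(\sigma)$, and take
\begin{align}
{\cal V}&=\tfrac12\Phi^\dagger\Phi\,\rho(\sigma)
+\tfrac12\widetilde M\Big(y+\frac{q_1(\sigma)}{m_1}V_1+\frac{q_2(\sigma)}{m_2}V_2\Big)+D\,S_+^2S_-^2,
\label{eq:pot2}\\
D&=\frac{\Lambda k}{GE}\left[L(\Delta+\eta\kappa)+\tfrac43\eta\kappa m_1^2\right].\nonumber
\end{align}
This has the form of Eq.~(\ref{eq:V}), with quadratic part exactly $\frac12M$.

All three terms are non-negative for large $m_2$. We have $D\ge0$ because $\eta\kappa\ge-\Delta$. Minimizing over $X$ gives $M\ge m_S^2S^2+m_3^2A^2$, where $m_S^2=m_1^2m_2^2/(c^2m_1^2+\kappa^2)\to\infty$. Hence $\widetilde M\ge0$ as soon as $\rho_+(m_S^{-2}+m_3^{-2})\le4$. This eventually holds, since $\rho_+\le\sqrt{\Lambda(L+2\kappa^2/3)}<\Lambda\le4m_3^2$.

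As $m_2\to\infty$, the couplings of Eq.~(\ref{eq:pot2}) tend to
\[
a\to\rho+2p\cdot q=a_+S_+^2+a_-S_-^2,\qquad \frac C{m_2}\to S\,q_2,\qquad Q\to\tfrac12|q|^2+DS_+^2S_-^2 ,
\]
with $a_+=Lk$ and $a_-=-\Lambda L\nu/G$. Substitution, using $E+2\Delta=3L+4m_1^2$, gives
\begin{equation}
6|q_\pm|^2+\frac{a_\pm^2}L=\Lambda,\qquad q_+\cdot q_-+D=-\frac{a_+a_-}{2L} .
\label{eq:sat}
\end{equation}
In the $S_\pm$ basis, the limiting matrix ${\cal M}$ therefore consists of the single entry $-2a_+a_-/L$ and the $3\times3$ block $\Lambda-ww^T$, where $w=(L,-a_+,-a_-)/\sqrt L$.

Equation~(\ref{eq:sat}) gives $a_+^2/L\le\Lambda$. Together with $a_-^2=4(p\cdot q_-)^2\le8\lambda|q_-|^2$, it also gives
\[
\frac{a_-^2}L\le\frac{4\lambda\Lambda}E\le\min\Big(6\lambda,\frac\Lambda4\Big),
\]
where $E\ge16\lambda$ follows from $\kappa^2\le4$. Thus $|w|^2\le2\Lambda$ and $|2a_+a_-/L|\le\Lambda$, so the limiting matrix has norm $\Lambda$. After the rescaling of Eq.~(\ref{eq:strict}) with any $\epsilon>0$, the potential is allowed for all sufficiently large $m_2$.

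Letting $m_2\to\infty$ and then $\epsilon\to0$, its coupling tends to
\begin{equation}
\lambda_{123}\to(a-4\kappa q_2)(\hat S,\hat A)=\tfrac12\left[(L+4\kappa\eta)k+G\right].
\label{eq:low2}
\end{equation}
For $\kappa^2\le3m_1^2$ we have $\eta=2\kappa/3$, and this expression equals $\ell(\kappa)$. Our second result is thus the exact limit
\begin{equation}
\boxed{\ \lim_{m_2\to\infty}\lmax=\ell(\kappa)\,v\qquad\text{for}\quad m_2\sin\theta_1\le\sqrt3\,m_1,\quad m_3\ge\sqrt{2\pi}\,v .\ }
\label{eq:main2}
\end{equation}
For small $\kappa$ its value is $13.4v$. At $\kappa^2=0.8\pi$, which is well outside this range, Eqs.~(\ref{eq:low2}) and (\ref{eq:ell}) still confine $\lmax$ to between $15.3v$ and $15.5v$.

To convert these couplings into a rate, we impose $\Gamma_2\le\gamma m_2$. Equation~(\ref{eq:s0}) shows that $C={\cal O}(m_2)$, so
\begin{equation}
\hat q\equiv3C(\hat S,\hat A,\hat A)/m_2
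\label{eq:qhat}
\end{equation}
is bounded. Equation~(\ref{eq:tri}) gives $\lambda_{211}=\kappa m_2[1+o(1)]$ and $\lambda_{233}=2\hat qm_2+{\cal O}(1)$. The tree level SM width approaches $3m_2^3/(32\pi)$, which reproduces the usual Goldstone boson pattern of widths~\cite{BST,LLS}. Therefore
\begin{equation}
\frac{\Gamma_2}{m_2}=\frac{\kappa^2+\hat q^2}{8\pi}+o(1),\qquad
R\simeq\frac{\lambda_{123}^2}{2m_2^4}\,\frac{\kappa^2}{\kappa^2+\hat q^2},
\label{eq:asym}
\end{equation}
where the second relation holds at fixed $\kappa>0$. Keeping only the SM and $h_1h_1$ widths in $\Gamma_2$ gives $R\le[1+o(1)]\lambda_{123}^2/(2m_2^4)$ uniformly in $\kappa$.

We take $\gamma=0.1$, as in Ref.~\cite{LLS}, so that $\kappa^2\le0.8\pi+o(1)$. The function $\ell$ is increasing on this range. Indeed, the derivative of the first square root in Eq.~(\ref{eq:ell}) with respect to $\kappa^2$ exceeds $-0.18$, while $G<6.6$ and
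\[
\frac{dG^2}{d\kappa^2}=\frac{2\Lambda}3\Big(1+\frac{4\Delta}E-\frac{14\Delta^2}{E^2}\Big)>13 .
\]
It follows that $\ell^2/2<120$.

For a lower limit, take Eq.~(\ref{eq:pot2}) with $\kappa^2=2.43$. Then $\lambda_{123}\to15.30$ and $\hat q\to q_2(\hat A)=0.276$. The width condition is satisfied, and $m_2^4R\to113.5$. For lighter $h_3$ we can use Eq.~(\ref{eq:pot1}) with $\kappa^2$ just below $0.8\pi$, which gives $\lambda_{123}\to6.47$ and $\hat q=0$. The rate maximized over $\theta_1$ and over all allowed potentials therefore obeys, for sufficiently large $m_2$,
\begin{equation}
K\,\frac{v^4}{m_2^4}\le R_{\max}\le120\,\frac{v^4}{m_2^4},\qquad
K=\begin{cases}113,&m_3\ge\sqrt{2\pi}\,v,\\ 20,&\text{any }m_3,\end{cases}
\qquad(\theta_2=0).
\label{eq:rate0}
\end{equation}

Finally, we show that the model can exceed this ceiling by an arbitrarily large factor. We drop the condition $\theta_2=0$, and keep $m_3$ and $u_3=V_{31}$ fixed as $m_2\to\infty$, with $0<|u_3|<1$. We assume $|u_3|m_3\le2v$ and $\gamma\le0.1$.

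Choose the singlet basis so that $\hat S$ is parallel to $\sigma_2$. As before, unitarity and Eq.~(\ref{eq:s0}) bound $\kappa=u_2m_2$, $a$ and $C/m_2$. Orthogonality of the mixing matrix gives $\sigma_1=-u_3\hat A+{\cal O}(1/m_2)$ and $\sigma_3=u_1\hat A+{\cal O}(1/m_2)$, for a suitable sign of $\hat A$. With $\hat q$ defined by Eq.~(\ref{eq:qhat}), every allowed potential has
\begin{align}
\lambda_{211}&=m_2(\kappa u_1^2+2\hat qu_3^2)+{\cal O}(1),\nonumber\\
\lambda_{233}&=m_2(\kappa u_3^2+2\hat qu_1^2)+{\cal O}(1),\nonumber\\
\lambda_{123}&=m_2\,u_1u_3(\kappa-2\hat q)+{\cal O}(1).
\end{align}
Since $u_1^2+u_3^2\to1$, the total width is again given by Eq.~(\ref{eq:asym}), and so $\kappa^2+\hat q^2\le8\pi\gamma+o(1)$.

If $\kappa\to0$, then $m_2^2R\le\kappa^2\to0$. If $\kappa$ stays away from zero,
\begin{equation}
m_2^2R=u_1^2u_3^2\,\frac{[\kappa(\kappa-2\hat q)]^2}{2(\kappa^2+\hat q^2)}+o(1).
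\end{equation}
The quadratic form $\kappa(\kappa-2\hat q)$ has eigenvalues $\varphi=(1+\sqrt5)/2$ and $-1/\varphi$. Hence $m_2^2R\le4\pi\gamma\varphi^2u_1^2u_3^2+o(1)$, with equality for $\hat q=-\kappa/\varphi$ and $\kappa^2+\hat q^2=8\pi\gamma$.

These values are realized by the non-negative potential
\begin{equation}
{\cal V}=\tfrac12m_1^2y_1^2+\tfrac12m_3^2y_3^2+\tfrac12\left(m_2y_2+\hat qA^2\right)^2 .
\end{equation}
The only non-zero block of ${\cal M}$ has diagonal entries $6\lambda$ and $6\hat q^2$, and off-diagonal entry $2\kappa\hat q$. It is positive because $6\lambda\ge3\kappa^2$. Its norm is then at most its trace,
\[
3(u_1^2m_1^2+u_3^2m_3^2)+3\kappa^2+6\hat q^2<12.8+9.7<\Lambda ,
\]
so the potential is allowed. Letting $\kappa^2+\hat q^2$ approach $8\pi\gamma$ from below gives our third result,
\begin{equation}
\boxed{\ R_{\max}=2\pi(3+\sqrt5)\,\gamma\,V_{11}^2V_{31}^2\,\frac{v^2}{m_2^2}\,\big[1+o(1)\big].\ }
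\label{eq:main3}
\end{equation}

At the maximum, $\BR(h_2\to h_1h_3)\to\frac14(5+\sqrt5)V_{11}^2V_{31}^2$, which is $6.9\%$ for $|V_{31}|=0.2$. The vanishing branching ratio of Ref.~\cite{LLS} is thus a property of the small $\theta_2$ regime considered there. The rate is larger by $\varphi^2\simeq2.6$ than the best that the doublet coupling $\kappa$ gives alone, because the $SA^2$ coupling interferes with it constructively.

For $\gamma=0.1$, the leading term of Eq.~(\ref{eq:main3}) crosses the ceiling of Eq.~(\ref{eq:rate0}) at $m_2\simeq1.5\ \mathrm{TeV}/|V_{11}V_{31}|$. This is $7.6$ TeV for $|V_{31}|=0.2$. In this regime $h_3$ can also be produced singly, so the value of $V_{31}$ has to respect direct searches at the mass $m_3$.

\section{Conclusions}

We have obtained analytic upper and lower limits on resonant $h_1h_3$ production in the general complex singlet model. For an unmixed $h_3$, they fix the largest coupling to better than $0.1\%$ at the original benchmark masses and mixing. They fix it exactly in the heavy resonance limit of Eq.~(\ref{eq:main2}). The potential of Eq.~(\ref{eq:pot1}) provides stable replacements for the benchmarks of Refs.~\cite{DS,Snow}. For a mixed $h_3$, the largest rate falls as $m_2^{-2}$ rather than $m_2^{-4}$, and we have found its coefficient exactly.

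A gap between our upper and lower limits remains for a light unmixed $h_3$ at small $\theta_1$, as Table~\ref{tab} and Eq.~(\ref{eq:rate0}) show. Our analysis uses the same tree level criteria as the earlier studies, and loop corrections can be sizeable for potentials that saturate unitarity. The masses and mixing angles are inputs to our coupling bounds, which can therefore be combined with any present or future experimental limits without a new scan.

\end{document}
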